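# Lévy's modulus of continuity and the fast times of three-dimensional loop-erased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\eta$ be the scaling limit of three-dimensional loop-erased random walk, and let $\beta$ be its growth exponent. We prove that on every time interval the modulus of continuity of $\eta$ is almost surely asymptotic to $\delta^{1/\beta}(\kappa^{-1}\log(1/\delta))^{1-1/\beta}$. Here $\kappa$ is a large deviation constant whose existence we establish. We also compute the Hausdorff dimension of the fast times, prove a uniform dimension theorem, and find the optimal lower tail exponent for the length of the discrete walk.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^3$ started at $0$, and let $B(x,R)=\{y\in\mathbb Z^3:|y-x|<R\}$. Let $\gamma^N$ be the loop-erasure of $S$ stopped on leaving $B(0,N)$. Let $\gamma$ be the loop-erasure of $S[0,\infty)$, and let $\tau_R$ be the exit time of $\gamma$ from $B(0,R)$. With $\beta\in(1,5/3]$ the growth exponent, the curves $\eta_N(t)=N^{-1}\gamma^N(N^\beta t)$ converge in law to a curve $\eta:[0,t_\eta]\to\mathbb R^3$ [Ko, LS3, HLS]. Put
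$$p=\frac{\beta}{\beta-1},\qquad T_s=\inf\{t:|\eta(t)|=s\}.$$

### Previous results

Li and Shiraishi [LS1] proved that $\eta$ is almost surely $h$-Hölder for every $h<1/\beta$, and is not $1/\beta$-Hölder. To my knowledge this is the best result on the modulus of continuity of $\eta$. They asked whether $\dim_H\eta(A)=\beta\dim_HA$ for deterministic closed sets $A$. The whole trace has dimension $\beta$ [Sh2]. The known bound on the probability that the discrete walk is $\lambda$ times shorter than its mean is $C\exp(-c\lambda^{1/\beta-\epsilon})$ [Sh1].

More is known for SLE in the natural parametrization, where the dimension $d$ replaces $\beta$. Holden and Yuan [HY] found the lower tail up to constants in the exponent. They proved a lim sup law, with an unidentified constant, for the modulus $\delta^{1/d}(\log(1/\delta))^{1-1/d}$. They also conjectured that the $a$-fast times have dimension $1-c_0a^{d/(d-1)}$ [HY, Remark 1.5]. Zhan [Z] proved a uniform dimension theorem for SLE.

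### New results

**Theorem 1.** There is $\kappa\in(0,\infty)$ such that for every $s\in(0,1)$,
$$\lim_{t\downarrow0}t^{1/(\beta-1)}\log P(T_s\le t)=-\kappa s^p .$$

**Theorem 2 (main theorem).** With this $\kappa$, let
$$\phi(\delta)=\delta^{1/\beta}\big(\kappa^{-1}\log(1/\delta)\big)^{1-1/\beta}.$$
Almost surely, the following hold.

**(a)** For every nondegenerate interval $I\subset[0,t_\eta]$, including $[0,t_\eta]$ itself,
$$\lim_{\delta\downarrow0}\ \sup_{s,t\in I,\ |t-s|\le\delta}\frac{|\eta(t)-\eta(s)|}{\phi(\delta)}=1 .$$

**(b)** For every $v\in(0,1)$, the set
$$\mathcal F_v=\Big\{t\in[0,t_\eta):\ \limsup_{h\downarrow0}\frac{|\eta(t+h)-\eta(t)|}{\phi(h)}\ge v\Big\}$$
has Hausdorff dimension $1-v^p$.

**(c)** For every set $A\subset[0,t_\eta]$, $\dim_H\eta(A)=\beta\dim_HA$.

**Theorem 3.** There are $c,C\in(0,\infty)$ such that, whenever $R\ge1$ and $CR\le L\le cR^\beta$,
$$\exp\big(-C(R^\beta/L)^{1/(\beta-1)}\big)\le P(\tau_R\le L)\le\exp\big(-c(R^\beta/L)^{1/(\beta-1)}\big).$$

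Part (a) replaces the theorem of [LS1] by the full analogue of Lévy's theorem: the limit exists, and its constant is the one in Theorem 1. Part (b) is the analogue of the Orey–Taylor theorem [OT], in the form conjectured for SLE in [HY]. Part (c) answers the question of [LS1] for all sets simultaneously. We do not obtain a closed formula for $\kappa$.

The proofs use a measure $\mu$ on lattice arcs that does not depend on the domain. Up to polynomial factors, $\mu$ bounds from above the probability that a loop-erased walk contains a given arc. It also bounds from below the probability of creating a suitable arc by local resampling. Approximate submultiplicativity then produces $\kappa$, and the resampling replaces independence of increments.

## 2. Inputs and path weights

Constants $c,C\in(0,\infty)$ may change from line to line. The parameter $\rho$ is always at least a large universal constant $\rho_0$. Open balls in $\mathbb R^3$ are written $\mathbb B(x,r)$. Put $\Lambda_R=\lfloor R\rfloor\mathbb Z^3$, so that every point is at distance less than $R$ from $\Lambda_R$. We use standard Green's function, Harnack and gambler's ruin estimates for simple random walk [LL] without comment.

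### Results used

**(I1)** As $N\to\infty$ through the reals, $\eta_N\to\eta$ in law, in the sense of convergence of durations and uniform convergence [HLS, Theorem 1.7]. Almost surely $\eta$ is injective and $|\eta(t)|<1$ for $t<t_\eta$ [SS, LS3, HLS].

**(I2)** For $R,\lambda\ge1$,
$$P\big(\tau_R\notin[R^\beta/\lambda,\ \lambda R^\beta]\big)\le C\exp(-c\lambda^c).$$
See [Sh1, Section 8] and [LS2, Corollary 1.3], summarized in [LS1, Section 2.5.3].

**(I3)** The probability that an independent walk from $0$ avoids $\gamma[0,\tau_R]$, from time $1$ until it leaves $B(0,R)$, is at most $CR^{\beta-2}$ [Sh1, Section 6.2], [LS2, Corollary 1.3].

**(I4)** There is $A_0\ge1$ such that, for $0<r<1/2$, the following event has probability at most $Cr^c$: some subpath of $\gamma^N$ has diameter at least $rN$ and endpoints within distance $r^{A_0}N$ of each other [SS, Theorem 6.1].

**(I5)** Almost surely $\eta$ is $h$-Hölder for every $h<1/\beta$ [LS1].

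### Weights

An *arc* is a finite self-avoiding nearest-neighbour path. We write $|\omega|$ for its number of steps and $\omega^-,\omega^+$ for its first and last vertices. We write $\omega\prec\omega'$ if $\omega$ is a subpath of $\omega'$.

For $D\subset\mathbb Z^3$, let $G_D$ be the Green's function of the walk killed outside $D$. For $x\ne y$, let $H_D(x,y)=\sum_\pi6^{-|\pi|}$, summed over paths from $x$ to $y$ that lie in $D$ at times $1,\dots,|\pi|-1$. For an arc $\omega$, set
$$w_D(\omega)=6^{-|\omega|}\det\big(G_D(x,y)\big)_{x,y\in\omega\cap D},\qquad w=w_{\mathbb Z^3}.$$

We recall some standard facts [LL, Chapters 9 and 11]. For any ordering $x_1,x_2,\dots$ of $\omega\cap D$, the determinant equals $\prod_iG_{D\setminus\{x_1,\dots,x_{i-1}\}}(x_i,x_i)$. Hence $w_D$ is invariant under reversal and nondecreasing in $D$. If $\omega$ is cut into pieces, listed in any order as $\omega_1,\dots,\omega_n$, then
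$$w_D(\omega)=\prod_i w_{D\setminus(\omega_1\cup\dots\cup\omega_{i-1})}(\omega_i).\tag{1}$$
If $\omega$ is an arc from $x$ to $y$ with interior in $D$, then $w_D(\omega)$ is the weight of the paths in $H_D(x,y)$ whose loop-erasure is $\omega$. Summing over such arcs gives
$$H_D(x,y)=\sum_\omega w_D(\omega).\tag{2}$$

Let $\mathrm{es}_\rho(z,K)$ be the probability that a walk from $z$ avoids $K$ from time $1$ up to and including its exit time from $B(z,\rho)$. We allow $\rho=\infty$. Every possible value $\omega$ of $\gamma^N$ has probability $w_{B(0,N)}(\omega)$. For every arc $\omega$ starting at $0$,
$$P(\gamma\text{ begins with }\omega)=w(\omega)\,\mathrm{es}_\infty(\omega^+,\omega).\tag{3}$$
With the dependence on $\rho$ understood, define
$$\mathrm{es}^\pm(\omega)=\mathrm{es}_\rho(\omega^\pm,\omega),\qquad \mu(\omega)=\rho^{-1}w(\omega)\,\mathrm{es}^-(\omega)\,\mathrm{es}^+(\omega).$$

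**Lemma 1.** Let $s<1$ and let $R$ be large. If $\omega\subset B(x,sR)$, then $w_{B(x,R)}(\omega)\ge c_sw(\omega)$.

*Proof.* Write $B=B(x,R)$. Let $Q(y,z)$ be the probability that a walk from $y$, after leaving $B$, hits $\omega$ and does so first at $z$. As matrices indexed by $\omega$, we have $G_B=(I-Q)G_{\mathbb Z^3}$. The row sums of $Q$ are at most some $q_s<1$. For fixed $y_0\in\omega$, Harnack's inequality gives $Q^n(y,y)\le C_sQ^n(y_0,y)$. Therefore
$$-\log\det(I-Q)=\sum_{n\ge1}\frac{\operatorname{tr}Q^n}{n}\le C_s\sum_{n\ge1}\frac{q_s^n}n .\qquad\square$$

A walk started outside $B(0,N)$ avoids $B(0,sN+1)$ forever with probability at least $c_s$. Together with Lemma 1 and (1)–(3), this gives the following known comparison for large $N$ (cf. [M, Corollary 4.5]):
$$\text{stopped on leaving }B(0,sN),\text{ the laws of }\gamma\text{ and }\gamma^N\text{ agree up to a factor }C_s.\tag{4}$$

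### Joining two tips

Let $O$ be an open half-space or an open ball of radius at least $100\rho$. We say that $z$ is *exposed to $O$*, relative to $K$, if $z\in\partial O$ and $K\cap O\cap B(z,\rho+1)=\emptyset$. An exit point of $B(z,\rho)$ is *deep* if it lies in $O$ at distance at least $\rho/20$ from $\partial O$.

The next lemma is a version of [M, Proposition 3.5] and [SS, Claim 3.4]. We give a proof that works in every direction.

**Lemma 2.** Suppose $z$ is exposed. Conditionally on the event defining $\mathrm{es}_\rho(z,K)$, the exit point is deep with probability at least $1/32$.

*Proof.* Call the event $A$. Stop the walk when it leaves $B(z,\rho)$ or visits $K$ at a positive time. Let $Y$ be its displacement, and let $Z=\langle Y,u\rangle$, where $u$ is the inward unit normal of $O$ at $z$. Optional stopping gives $EZ=0$ and $E|Y|^2=3EZ^2$. Thus
$$E|Y|^2\le3(\rho+1)E|Z|\le7\rho\,EZ_+ .$$
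On $A^c$ the walk stops outside $O$, so $Z_+\le|Y|^2/(200\rho)$. It follows that
$$\rho^2P(A)\le E|Y|^2\le8\rho\,E[Z_+;A].$$
Since $Z\le2\rho$, we get $P(Z\ge\rho/16\mid A)\ge1/32$.

Exit points with $Z\ge\rho/16$ are deep. This is clear for a half-space. For a ball of radius $R\ge100\rho$, their squared distance from the centre is at most $R^2-R\rho/8+2\rho^2\le(R-\rho/20)^2$. $\square$

**Lemma 3.** If $|z-z'|\ge3\rho$, then
$$H_U(z,z')\le C\rho^{-1}\,\mathrm{es}_\rho(z,U^c)\,\mathrm{es}_\rho(z',U^c).$$
If moreover both points are exposed relative to $U^c$, then
$$H_U(z,z')\ge c\,\mathrm{es}_\rho(z,U^c)\,\mathrm{es}_\rho(z',U^c)\min_{y,y'} G_U(y,y'),$$
where $y,y'$ range over the deep exit points of $B(z,\rho)$ and $B(z',\rho)$.

*Proof.* Cut a path at its first vertex $y$ outside $B(z,\rho)$ and at its last vertex $y'$ outside $B(z',\rho)$. The middle pieces have total weight $G_U(y,y')\le C/\rho$. The first piece and the reversed last piece give the two escape probabilities. For the lower bound, apply Lemma 2 to both. $\square$

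We will use that $G_U(y,y')\ge c^J/\rho$ if $y,y'$ are joined in $U$ by a Harnack chain of $J$ balls, the first and last having radius of order $\rho$.

Let $R\ge\rho$ and let $\alpha$ be a possible value of $\gamma[0,\tau_R]$. Its tip is exposed to the outward half-space. From a deep exit point, the walk avoids $B(0,R+1)$ forever with probability at least $c\rho/R$. So (3) and Lemma 2 give
$$w(\alpha)\,\mathrm{es}^+(\alpha)\le C(R/\rho)\,P(\gamma[0,\tau_R]=\alpha).\tag{5}$$

For $R\ge300\rho$ and $y\in\mathbb Z^3$, let $\mathcal C(y,R)$ be the set of arcs $\omega$ such that $\omega^-$ is the only vertex in $B(y,200\rho)$ and $\omega^+$ is the only vertex outside $B(y,R)$. Every arc that starts in $B(y,200\rho)$ and leaves $B(y,R)$ contains a member of $\mathcal C(y,R)$.

**Lemma 4.** Let $\sigma$ be the time of the last visit of $\gamma[0,\tau_R]$ to $B(0,200\rho)$. For every function $g\ge0$,
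$$\sum_{\omega\in\mathcal C(y,R)}\mu(\omega)g(|\omega|)\le C\frac R\rho\,E\big[g(\tau_R-\sigma);\ \sigma\le\tau_{202\rho}\big].$$

*Proof.* Take $y=0$, fix $\omega$, and put $U=B(0,202\rho)\setminus\omega$. The point $\omega^-$ is exposed to $\mathbb B(0,|\omega^-|)$, and $0$ is exposed to any half-space with $0$ on its boundary. Lemma 3, with a chain of bounded length, gives $H_U(0,\omega^-)\ge c\,\mathrm{es}^-(\omega)/\rho$.

Let $\xi$ range over the arcs from $0$ to $\omega^-$ with interior in $U$. Then $\mathrm{es}^+(\xi\oplus\omega)=\mathrm{es}^+(\omega)$, and $w(\xi\oplus\omega)\ge w(\omega)w_U(\xi)$ by (1). By (5) and (2),
$$\sum_\xi P(\gamma[0,\tau_R]=\xi\oplus\omega)\ge c(\rho/R)\,\mu(\omega).$$
On these events $\gamma[\sigma,\tau_R]=\omega$ and $\sigma\le\tau_{202\rho}$. Multiply by $g(|\omega|)$ and sum over $\omega$. $\square$

## 3. The constant $\kappa$

Let $r_0$ be a large constant. For real $r\ge r_0$ and $k\ge1$, put
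$$\Psi_r(k)=E\exp(-\tau_{kr}/r^\beta),\qquad f_r(k)=-\log\Psi_r(k).$$
The function $f_r$ is nondecreasing. Use (I2) with Jensen's inequality, and with $\Psi_r(k)\le e^{-k}+P(\tau_{kr}\le kr^\beta)$. This gives, uniformly in $r$,
$$ck^c-C\le f_r(k)\le Ck^\beta.\tag{6}$$

**Lemma 5.** For $k,l\ge1$,
$$f_r(k+l+1)\ge f_r(k)+f_r(l)-C_0\log(k+l+1).$$

*Proof.* Let $n=k+l+1$ and $\rho=\max(\rho_0,rn^{-A})$. If the constants $A$ and $r_0$ are large, then $\rho\le r/1000$ and
$$P(\tau_{202\rho}>r^\beta)\le Ce^{-n^2}\le C'\Psi_r(l).\tag{7}$$
The first inequality follows from (I2) when $\rho>\rho_0$, and the event is empty when $\rho=\rho_0$. The second follows from (6) and $\beta<2$.

Choose $y\in\Lambda_\rho$ within $\rho$ of $\gamma(\tau_{(k+1/2)r})$. Then $B(y,lr)\subset B(0,nr)$. Hence, after its initial arc $\alpha=\gamma[0,\tau_{kr}]$, the path $\gamma[0,\tau_{nr}]$ contains some $\omega\in\mathcal C(y,lr)$. Moreover $|\alpha^+-\omega^-|\ge3\rho$.

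By (1)–(3) and Lemma 3, a given pair $\alpha,\omega$ occurs in this way with probability at most
$$w(\alpha)w(\omega)H_{(\alpha\cup\omega)^c}(\alpha^+,\omega^-)\,\mathrm{es}^+(\omega)\le Cw(\alpha)\,\mathrm{es}^+(\alpha)\,\mu(\omega).$$
There are at most $C(nr/\rho)^3$ choices of $y$, and $\tau_{nr}\ge|\alpha|+|\omega|$. Summing by means of (5) and Lemma 4 gives
$$\Psi_r(n)\le C(nr/\rho)^5\,\Psi_r(k)\,\big(e\Psi_r(l)+P(\tau_{202\rho}>r^\beta)\big).$$
Now use (7) and $nr/\rho\le n^{A+1}$. $\square$

We iterate this in the manner of de Bruijn and Erdős [BE]. For $k\ge2$, let $g(k)=f_r(k-1)-C_0\log(5k)$. If $k,l\ge2$ and $k/2\le l\le2k$, then $5kl\ge(k+l)^2$, so Lemma 5 gives $g(k+l)\ge g(k)+g(l)$. Induction using $n=\lfloor n/2\rfloor+\lceil n/2\rceil$ gives $g(nk)\ge ng(k)$. Thus
$$f_r(nk-1)\ge n\big(f_r(k-1)-C_0\log(5k)\big),\qquad n\in\mathbb N,\ k\ge2.\tag{8}$$
By (6), the bracket is at least $1$ for some $k=k_1$ independent of $r$. Consequently
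$$f_r(k)\ge\lfloor k/k_1\rfloor.\tag{9}$$

**Lemma 6.** There is $C_1$ such that $P(\tau_{kr}\le C_1kr^\beta)\ge e^{-C_1k}$ for all $r\ge r_0$ and $k\ge1$. In particular $f_r(k)\le2C_1k$.

*Proof.* Let $\zeta=(2+\cosh(1/r))/3\ge1$. Let $X$ be the walk that takes the unit step $z$ with probability $e^{z_1/r}/(6\zeta)$. Its first coordinate has drift at least $c/r$. Let $\tilde\gamma$ be its loop-erasure, with exit times $\tilde\tau_R$.

Define $\tilde G,\tilde H,\tilde w$ using the step weight $1/(6\zeta)$ in place of $1/6$. They are invariant under reversal, satisfy (1) and (2), and are bounded by $G,H,w$. The Green's function of $X$ is $G^X(0,y)=e^{y_1/r}\tilde G(0,y)$.

Until it has moved distance $d\le r$, the walk $X$ has bounded density with respect to simple random walk. The analogue of (3) for $X$ therefore gives
$$P(\tilde\gamma\text{ begins with }\omega)\le Ce^{\omega^+_1/r}\,\tilde w(\omega)\,\mathrm{es}_d(\omega^+,\omega).\tag{10}$$
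Take $d=r$ and use (5) with $\rho=r$. This shows that the law of $\tilde\gamma[0,\tilde\tau_{kr}]$ is at most $Cke^k$ times the law of $\gamma[0,\tau_{kr}]$. By Markov's inequality, it suffices to prove $E\tilde\tau_{kr}\le Ckr^\beta$.

Let $|y|\ge20\rho_0$ and $d=\min(r,|y|)/20$. Sum (10) over the arcs from $0$ to $y$. Reverse each arc, and let $\alpha$ be the part of the reversed arc up to its first exit from $B(y,d)$. The continuations of $\alpha$ have total weight
$$\tilde H_{\alpha^c}(\alpha^+,0)\le\mathrm{es}_d(\alpha^+,\alpha)\max_{B(y,3d)}\tilde G(0,\cdot).$$
By (5) with $R=\rho=d$, and by (I3),
$$\sum_\alpha w(\alpha)\,\mathrm{es}_d(\alpha^+,\alpha)\,\mathrm{es}_d(y,\alpha)\le Cd^{\beta-2}.$$
Hence
$$P(y\in\tilde\gamma)\le Cd^{\beta-2}e^{y_1/r}\max_{B(y,3d)}\tilde G(0,\cdot).$$

For $|y|\le r$ this is at most $C|y|^{\beta-3}$, so these points contribute at most $Cr^\beta$ to $E\tilde\tau_{kr}$. For $|y|>r$, we use that $\tilde G(0,\cdot)$ is subharmonic away from $0$. The mean value inequality gives
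$$P(y\in\tilde\gamma)\le Cr^{\beta-5}\sum_{z\in B(y,r/2)}G^X(0,z).$$
By the drift bound and Hoeffding's inequality, the expected time that $X$ spends in $\{z_1\le(k+1)r\}$ is at most $Ckr^2$. So the points with $r<|y|<kr$ contribute at most $Ckr^\beta$. $\square$

**Proof of Theorem 3.** For the lower bound, apply Lemma 6 with $kr=R$ and $C_1kr^\beta=L$. For the upper bound, choose $kr=R$ and $kr^\beta=4k_1L$. Then (9) gives
$$P(\tau_R\le L)\le e^{L/r^\beta-f_r(k)}\le e^{-k/(4k_1)}.$$
In both cases $k$ is a constant multiple of $(R^\beta/L)^{1/(\beta-1)}$, and the assumptions on $L$ ensure that $r\ge r_0$ and $k\ge k_1$. $\square$

**Proof of Theorem 1.** The monotone process $s\mapsto T_s$ has at most countably many fixed discontinuities. Take $s\in(0,1)$ outside this set, and put
$$T=T_s/s^\beta,\qquad f(k)=-\log Ee^{-k^\beta T}.$$
By (I1), the exit time of $\gamma^N$ from $B(0,sN)$, divided by $(sN)^\beta$, converges in law to $T$. Taking $N=kr/s$ in (4), we get for every $k\ge1$
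$$\limsup_{r\to\infty}|f_r(k)-f(k)|\le C_s.\tag{11}$$

Thus $f$ satisfies (8) with a larger constant $C_s'$. By monotonicity, for every $k\ge2$,
$$\liminf_{K\to\infty}\frac{f(K)}K\ge\frac{f(k-1)-C_s'\log(5k)}k .$$
So $m=\lim f(k)/k$ exists. It is positive by (9), finite by Lemma 6, and independent of $s$ by (11).

We have shown that $-\log Ee^{-\lambda T}\sim m\lambda^{1/\beta}$ as $\lambda\to\infty$. By de Bruijn's Tauberian theorem [BGT, Theorem 4.12.9], this is equivalent to
$$-\log P(T\le x)\sim\kappa x^{-1/(\beta-1)}\quad(x\downarrow0),\qquad\kappa=(\beta-1)(m/\beta)^p .$$
This proves the theorem for our $s$. The remaining values of $s$ follow by monotonicity. $\square$

By (4) and weak convergence, all limit points of $P(\tau_R\le xR^\beta)$ as $R\to\infty$ lie between $cP(T<x)$ and $CP(T\le x)$. Consequently, for fixed $v>0$,
$$R=(v+o(1))\phi(\delta)N,\quad L=(1+o(1))\delta N^\beta\quad\Longrightarrow\quad P(\tau_R\le L)=\delta^{v^p+o(1)}.\tag{12}$$
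Here and below, $N\to\infty$ first and then $\delta\to0$.

## 4. Subpaths of $\gamma^N$

Let $D=B(0,N)$, $\rho\le R/1000$, $R\le N/1000$ and $\varepsilon=\rho/R$. Points of $\Lambda_R$ are called *sites*. A site $x$ is *interior* if $B(x,101R)\subset D\setminus\{0\}$.

Suppose $x$ is interior and $\gamma^N$ visits $B(x,10R)$. Let $a$ and $b$ be its first and last vertices in this ball, and cut there:
$$\gamma^N=\alpha\oplus\xi\oplus\alpha'.\tag{13}$$
Call $x$ *good* if $\gamma^N$ visits $B(x,10R)$ and $|a-b|\ge4\rho$. Call $x$ *bad* if $\gamma^N$ visits $B(x,2R)$ and $x$ is not good.

**Lemma 7.**

(i) If $\omega\subset B(0,N-2\rho)$ is an arc with $|\omega^-|\ge3\rho$, then $P(\omega\prec\gamma^N)\le C\mu(\omega)$. If also $|\omega^-|\ge N-200R$, the bound improves to $C(R/N)^2\mu(\omega)$.

(ii) Let $x$ be interior, and condition on the path $\alpha_0$ of $\gamma^N$ up to its first visit to $B(x,100R)$. For every arc $\omega\subset B(x,5R)$,
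$$P(\omega\prec\gamma^N\mid\alpha_0)\le C\mu(\omega).$$

(iii) In the setting of (ii), $P(x\text{ is bad}\mid\alpha_0)\le C\varepsilon$.

*Proof.* Write $H_U(y,\partial D)$ for the sum of $H_U(y,\cdot)$ over the outer boundary of $D$.

(i) By (1), (2) and monotonicity,
$$P(\omega\prec\gamma^N)\le w(\omega)\,H_{D\setminus\omega}(0,\omega^-)\,H_{D\setminus\omega}(\omega^+,\partial D)\le\rho\,\mu(\omega)\max_{B(\omega^-,\rho+1)}G_D(0,\cdot).$$
The maximum is at most $C/\rho$. In the second case it is at most $CR/N^2$.

(ii) Put $z=\alpha_0^+$, $D'=D\setminus\alpha_0$ and $h=H_{D'}(\cdot,\partial D)$. The rest of $\gamma^N$ has law $w_{D'}/h(z)$. Both $h$ and $H_{D'}(z,\cdot)$ are harmonic in $B(x,98R)$. On $B(x,20R)$ they are therefore comparable to their values at $x$.

Let $\pi_0$ be the weight of the paths from $z$ through $D'$ stopped on first entering $B(x,20R)$. Then $H_{D'}(z,x)\le C\pi_0/R$ and $h(z)\ge c\pi_0h(x)$. Hence
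$$H_{D'}(z,x)h(x)\le Ch(z)/R.\tag{14}$$
The argument of (i) bounds the conditional probability by $C\rho\,\mu(\omega)H_{D'}(z,x)h(x)/h(z)$. Now apply (14).

(iii) Let $\alpha_1$ be the continuation of $\gamma^N$ from $z$ to $a$. Let $\pi(\alpha_1)$ be the weight of the paths from $a$ through $D'\setminus\alpha_1$ stopped on first entering $B(x,2R)$. Since $B(x,9R)\subset D'\setminus\alpha_1$,
$$\pi(\alpha_1)\le CR\,H_{D'\setminus\alpha_1}(a,x).$$
The part of $\gamma^N$ after $a$ is the loop-erasure of a path from $a$ to $\partial D$ through $D'\setminus\alpha_1$. If $x$ is bad, that path enters $B(x,2R)$ and later enters $B(a,4\rho)$. A walk from $B(x,2R)$ hits $B(a,4\rho)$ with probability at most $C\varepsilon$. So these paths have total weight at most $C\varepsilon\,\pi(\alpha_1)h(x)$. By (1) and (2),
$$P(x\text{ is bad}\mid\alpha_0)\le\frac{C\varepsilon R\,h(x)}{h(z)}\sum_{\alpha_1}w_{D'}(\alpha_1)H_{D'\setminus\alpha_1}(\alpha_1^+,x)=\frac{C\varepsilon R\,h(x)H_{D'}(z,x)}{h(z)}.$$
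Apply (14) again. $\square$

Fix $L$. Call an arc *fast* if $|\omega|\le L$ and $|\omega^+-\omega^-|\ge R$.

**Lemma 8 (insertion).** There are universal constants $c,C_*$ such that, on the event that $x$ is good,
$$P\big(\xi\subset B(x,11R)\text{ and }\xi\text{ contains a fast arc}\ \big|\ \alpha,\alpha'\big)\ge c\,\varepsilon^{C_*}P(\tau_{R+20\rho}\le L).$$

*Proof. Step 1: fast crossings of a slab.* Let $R'=R+20\rho$. By the pigeonhole principle, there is a unit vector $u$ such that
$$P\big(\tau_{R'}\le L,\ |\gamma(\tau_{R'})-R'u|\le2\rho\big)\ge c\varepsilon^2P(\tau_{R'}\le L).\tag{15}$$
Call $\langle y,u\rangle$ the height of $y$. Let $\mathcal B$ be the set of arcs $\omega\subset B(0,2R)$ with $|\omega|\le L$ such that $\omega^-$ is the only vertex of height at most $-R/2$, and $\omega^+$ is the only vertex of height at least $R/2$. All these arcs are fast.

Take a lattice point $z$ within distance $1$ of $-R'u/2$. On the event in (15), the path $z+\gamma$ contains a member of $\mathcal B$. Each $\omega\in\mathcal B$ has $|z-\omega^-|\ge8\rho$. So (1)–(3) and Lemma 3 give
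$$P(\omega\prec z+\gamma)\le w(\omega)H_{\omega^c}(z,\omega^-)\,\mathrm{es}^+(\omega)\le C\mu(\omega).$$
Therefore
$$\mu(\mathcal B)\ge c\varepsilon^2P(\tau_{R'}\le L).\tag{16}$$

*Step 2: two disjoint regions.* Translate coordinates so that $x=0$, and put $U=D\setminus(\alpha\cup\alpha')$. Let $u'$ be the unit vector in the direction of $b/|b|-a/|a|$. Since $|a|,|b|\in[10R-1,10R)$ and $|a-b|\ge4\rho$,
$$\langle a,u'\rangle\le-2\rho+\tfrac12,\qquad\langle b,u'\rangle\ge2\rho-\tfrac12 .$$
Choose rotations $\Theta_s$ equal to the identity for $s\le4R$, equal to a fixed rotation taking $u$ to $u'$ for $s\ge8R$, and turning at speed at most $\pi/(4R)$ in between. The map $\Theta(y)=\Theta_{|y|}y$ preserves norms and is bi-Lipschitz with a universal constant.

For $\omega\in\mathcal B$, define the disjoint sets
$$U^\pm=(U\setminus\omega)\cap\Theta\big(\{|y|<11R,\ \pm\langle y,u\rangle>0\}\big).$$
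Relative to the complement of $U^-$, the point $a$ is exposed to $\mathbb B(0,|a|)$, and $\omega^-$ is exposed to the half-space below it. Their escape probabilities are $\mathrm{es}_\rho(a,U^c)$ and $\mathrm{es}^-(\omega)$.

The set $U^-$ contains all lattice points of
$$\Theta\Big(\{|y|<10R-1,\ \langle y,u\rangle<0\}\setminus\{|y|\le3R,\ \langle y,u\rangle\ge-R/2-1\}\Big).$$
This is the image under $\Theta$ of a half-ball with a notch removed, which is a connected Lipschitz domain with uniform constants. The deep exit points at $a$ and $\omega^-$ lie in the image, at distance at least $\rho/40$ from its boundary. They are therefore joined by Harnack chains of length at most $C\log(1/\varepsilon)$. Lemma 3 gives
$$H_{U^-}(a,\omega^-)\ge c\varepsilon^C\rho^{-1}\,\mathrm{es}_\rho(a,U^c)\,\mathrm{es}^-(\omega).\tag{17}$$
The corresponding bound for $H_{U^+}(\omega^+,b)$ holds by the same argument.

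*Step 3: gluing.* Given $\alpha,\alpha'$, the arc $\xi$ has law $w_U/H_U(a,b)$ on the arcs from $a$ to $b$ with interior in $U$. Consider the arcs $\xi_1\oplus\omega\oplus\xi_2$, where $\omega\in\mathcal B$ and the interiors of $\xi_1,\xi_2$ lie in $U^-,U^+$ respectively. They lie in $B(0,11R)$.

Such an arc determines $\omega$. Indeed, $\omega^+$ is its first vertex in $B(0,2R)$ of height at least $R/2$, and $\omega^-$ is the last earlier vertex of height at most $-R/2$.

By (1), (2), Lemma 1 and (17), the total $w_U$-weight of these arcs is at least
$$\sum_{\omega\in\mathcal B}w_U(\omega)H_{U^-}(a,\omega^-)H_{U^+}(\omega^+,b)\ge c\varepsilon^C\rho^{-1}\,\mathrm{es}_\rho(a,U^c)\,\mathrm{es}_\rho(b,U^c)\,\mu(\mathcal B).$$
By Lemma 3, this is at least $c\varepsilon^CH_U(a,b)\mu(\mathcal B)$. Conclude with (16). $\square$

## 5. Preimages of small balls

From now on $N$ runs through the powers of $2$, and constants may depend on the fixed parameters. We extend curves as constants after their lifetimes, and couple them so that $\eta_N\to\eta$ uniformly almost surely. Fatou's lemma and the Borel–Cantelli lemma give the following principle.

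**(T)** If $\sum_j\limsup_NP(E_{j,N}^c)<\infty$, then almost surely, for every large $j$, the event $E_{j,N}$ holds for infinitely many $N$.

**Proposition 9.** Fix $\theta>0$ and $s<1$. Almost surely, for all small $r$ and all $|z|\le s$, the set $\eta^{-1}(\mathbb B(z,r))$ is covered by at most $r^{-\theta}$ intervals of length $r^{\beta-\theta}$.

*Proof.* Fix $s'\in(s,1)$. Let
$$r=2^{-j},\qquad R=rN,\qquad \rho=r^{A_0}N/1000,\qquad L=r^{-\theta/2}R^\beta.$$
Consider sites $x$ with $|x|\le s'N$. A *sojourn* at $x$ is a maximal subpath of $\gamma^N$ in $B(x,6R)$ that meets $B(x,4R)$. For small $r$ and large $N$, the following four statements hold with probability at least $1-Cr^c$.

1. No subpath of diameter at least $R$ has endpoints within $1000\rho$ of each other. This is (I4).
2. Each site has at most $j^2$ sojourns. Indeed, each further sojourn requires a further return of $S$ from outside $B(x,6R)$ to $B(x,4R)$. Such a return has conditional probability at most $3/4$, and there are $O(r^{-3})$ sites.
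3. The path $\gamma^N$ leaves $B(0,14R)$ within $L$ steps. This follows from (I2) and (4).
4. For $y\in\Lambda_\rho$ with $399\rho\le|y|\le s'N+7R$, every member of $\mathcal C(y,14R)$ contained in $\gamma^N$ has at most $L$ steps. By Lemma 7(i) and Lemma 4, this fails with probability at most $r^{-C}P(\tau_{14R}>L)$, and (I2) applies.

Assume statements 1–4, and consider a sojourn at $x$. We claim that its visits to $B(x,4R)$ lie in a time interval of length $L$.

Let $y_0$ be the vertex preceding the sojourn, if there is one. If there is none, or if $|y_0|\le400\rho$, then by statement 1 the path stays in $B(0,14R)$ until the sojourn ends. The claim then follows from statement 3.

Otherwise choose $y\in\Lambda_\rho$ within $\rho$ of $y_0$, and follow the path from $y_0$ until it leaves $B(y,14R)$. This happens after the sojourn ends. By statement 1, the path cannot return to $B(y,200\rho)$ once the sojourn has entered $B(x,4R)$. So all the visits in question lie on one member of $\mathcal C(y,14R)$, and statement 4 proves the claim.

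Thus the visits to each $B(x,4R)$ are covered by $j^2$ intervals of length $L$. Apply (T) and take subsequential limits of the rescaled intervals. Almost surely, for large $j$ and all $|z|\le s$, the set $\eta^{-1}(\mathbb B(z,2r))$ is covered by $j^2$ intervals of length $r^{\beta-\theta/2}$. This implies the proposition. $\square$

**Proof of Theorem 2(c).** The inequality $\dim_H\eta(A)\le\beta\dim_HA$ follows from (I5). For the converse we use Kaufman's covering argument [Ka]. By (I1) and countable stability, we may assume that $|\eta|\le s<1$ on $A$.

If $d>\dim_H\eta(A)$, cover $\eta(A)$ by balls centred in it, with radii $r_i$ and with $\sum r_i^d$ arbitrarily small. Proposition 9 gives a cover of $A$ by intervals $J$ with
$$\sum_J|J|^{(d+\theta)/(\beta-\theta)}\le\sum_i r_i^d.$$
Let $\theta\downarrow0$ and $d\downarrow\dim_H\eta(A)$. $\square$

## 6. The upper bounds in Theorem 2(a) and (b)

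In this section and the next, fix $v>0$ and a small $\theta>0$. Let $\delta$ run through $\delta_j=(1+\theta)^{-j}$, and set
$$R=v\phi(\delta)N,\qquad\rho=\delta^\theta R,\qquad L=\delta N^\beta+2.\tag{18}$$

Call a site $x$ *early* if $\gamma^N$ visits $B(x,100R)$ and, up to and including its first visit, has met at most $\delta^{-1-\theta/4}$ of the balls $B(x',100R)$, $x'\in\Lambda_R$. This is determined by the path up to that first visit. There are at most $\delta^{-1-\theta/4}$ early sites.

By (I5), for each $\chi>0$ and all small $r$, the trace of $\eta$ is covered by $r^{-\beta-\chi}$ balls of radius $r$. Hence almost surely, for small $\delta$ and then large $N$,
$$\text{every site }x\text{ such that }\gamma^N\text{ visits }B(x,100R)\text{ is early.}\tag{19}$$

Call a site $x$ *marked* if $\gamma^N$ contains an arc $\omega$ such that
$$\omega\in\mathcal C(y,R)\text{ for some }y\in\Lambda_\rho\cap B(x,R),\quad|\omega|\le L,\quad|\omega^-|\ge3\rho,\quad\omega\subset B(0,N-2\rho).$$
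By (I2), the probability that $\tau_{202\rho}>\delta^{1+\theta/2}N^\beta$ is smaller than any power of $\delta$. So Lemma 4 and (12) bound the total $\mu$-mass of these arcs by
$$C\delta^{-4\theta}P(\tau_R\le L+\tau_{202\rho})\le\delta^{v^p-5\theta}.$$

Apply Lemma 7(ii) to the early interior sites. Apply Lemma 7(i) to the non-interior sites, of which there are $O(1)$ near the origin and $O((N/R)^2)$ near $\partial D$. The expected number of marked sites that are early or non-interior is then at most $\delta^{v^p-1-6\theta}$.

The part of $\gamma^N$ after it first leaves $B(0,N-2\rho)$ is contained in the corresponding part of the stopped walk $S$. By gambler's ruin, its diameter exceeds $\delta^{\theta/2}R$ with probability at most $C\delta^{\theta/2}$.

Now apply Markov's inequality, (T) and (19). Almost surely, for every large $j$, there are infinitely many $N$ for which this diameter is at most $\delta^{\theta/2}R$ and at most $\delta^{v^p-1-7\theta}$ sites are marked.

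Fix $v'>v$, and take such a $j$ and such an $N$, both large. Suppose that $|\eta(t+h)-\eta(t)|\ge v'\phi(\delta)$ for some $0<h\le\delta$. The corresponding subpath of $\gamma^N$ has at most $L$ steps. Remove its part from the first exit of $\gamma^N$ from $B(0,N-2\rho)$ onwards. Also remove its initial part inside $B(0,300\rho)$, if there is one.

This moves the endpoints by $O(\delta^{\theta/2}R)$, so they remain more than $R+\rho$ apart. Choose $y\in\Lambda_\rho$ within $\rho$ of the new starting point. The trimmed path contains a member of $\mathcal C(y,R)$, and this arc marks a site within $2R$ of $N\eta(t)$. The argument is uniform in $t$ and $h$.

We have shown that almost surely, for all large $j$, the set
$$Y_j=\big\{\eta(t):\ |\eta(t+h)-\eta(t)|\ge v'\phi(\delta_j)\text{ for some }0<h\le\delta_j\big\}$$
is covered by at most $\delta_j^{v^p-1-7\theta}$ balls of radius $2v\phi(\delta_j)$.

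If $v>1$ and $7\theta<v^p-1$, then $Y_j$ is eventually empty. Since $\phi(\delta_j)/\phi(\delta_{j+1})\to(1+\theta)^{1/\beta}$, the upper limit in (a) is at most $v'(1+\theta)^{1/\beta}$. Letting $\theta\downarrow0$ and $v,v'\downarrow1$ proves the upper bound in (a).

If $v<1$ and $v''>v'(1+\theta)^{1/\beta}$, then $\eta(\mathcal F_{v''})\subset\limsup_jY_j$. The latter set has dimension at most $\beta(1-v^p+7\theta)$. By (c), $\dim_H\mathcal F_{v''}\le1-v^p+7\theta$. Taking all rational values of $v,v',\theta$ proves the upper bound in (b). $\square$

## 7. The lower bounds in Theorem 2(a) and (b)

Keep the notation (18). Let $0<v<1$ and $0<\nu<1-v^p$. Take $\theta$ so small that
$$\nu+v^p+(C_*+3)\theta<1,$$
and put $\ell=\delta^{\nu/\beta}$. Note that $\phi(\delta)=o(\ell)$.

**Proposition 10.** Almost surely, for Lebesgue-almost every $t\in[0,t_\eta]$ and all sufficiently small $\delta=\delta_j$, there are times $s<s'\le s+\delta$ with
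$$|\eta(s')-\eta(s)|\ge v\phi(\delta),\qquad\eta[s,s']\subset\mathbb B(\eta(t),4\ell).\tag{20}$$

*Proof.* By (12), the conditional probability in Lemma 8 is at least $q:=\delta^{v^p+(C_*+1)\theta}$.

Partition space into cubes $Q$ of side $\ell N$, and let $Q^*$ be the concentric cube of side $3\ell N$. Call $Q$ *early* if $\gamma^N$ visits $Q^*$ and, up to and including its first visit, has met at most $\delta^{-\nu-\theta}$ of the enlarged cubes. At most $\delta^{-\nu-\theta}$ cubes are early. As in (19), almost surely, for small $\delta$ and large $N$, every $Q$ for which $Q^*$ is visited is early.

Let $A_Q$ be the event that $Q$ is early and $\gamma^N$ contains no fast arc lying in $Q^*$. For an interior site $x\in Q$, use the decomposition (13), and let $E_x$ be the event that both of the following hold:

- $Q$ is early, $x$ is good, and neither $\alpha$ nor $\alpha'$ contains a fast arc lying in $Q^*$;
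- $\xi\subset B(x,11R)$, and $\xi$ contains a fast arc.

Since $B(x,11R)\subset Q^*$, the first condition is determined by $\alpha,\alpha'$. It is implied by $A_Q\cap\{x\text{ is good}\}$. So Lemma 8 gives
$$P(E_x)\ge q\,P(A_Q,\ x\text{ is good}).$$

Suppose that $E_x$ and $E_{x'}$ both hold, with $x,x'\in Q$. The fast arc in $B(x',11R)$ lies in neither outer piece of the decomposition at $x$. It therefore meets the middle piece, which forces $|x-x'|<22R$. Hence
$$\sum_{x\in Q}1_{E_x}\le C\,1_{\{Q\text{ is early}\}}.$$
Summing over $Q$, we obtain
$$E\sum_Q1_{A_Q}\,\#\{\text{good interior sites in }Q\}\le Cq^{-1}\delta^{-\nu-\theta}\le C\delta^{-1+\theta}.$$
By Lemma 7(iii), the expected number of early bad interior sites is at most $C\delta^{-1+3\theta/4}$.

Call the sites counted in either estimate *exceptional*. With probability at least $1-C\delta^{\theta/4}$, there are at most $\delta^{-1+\theta/2}$ of them.

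By (T), almost surely, for each large $j$, this bound holds along a sequence of $N$. Pass to a subsequence along which the rescaled exceptional sites converge. Let $Z_j$ be the set of their limits, so $\#Z_j\le\delta^{-1+\theta/2}$.

Fix $n$. Suppose that $1/n\le|\eta(t)|\le1-1/n$ and $\operatorname{dist}(\eta(t),Z_j)\ge2\phi(\delta)$. For large $j$ and then large $N$ in the subsequence, the site $x$ nearest to $N\eta(t)$ is interior and not exceptional, and $\gamma^N$ visits $B(x,2R)$. Both $x$ and its cube $Q$ are early. Hence $x$ is good and $A_Q$ fails, so $\gamma^N$ contains a fast arc in $Q^*$. Every point of $Q^*$ is within $2\sqrt3\,\ell N$ of $x$. A subsequential limit of these arcs gives (20).

By Proposition 9, for large $j$, the times with $|\eta(t)|\le1-1/n$ and $\operatorname{dist}(\eta(t),Z_j)<2\phi(\delta)$ have Lebesgue measure at most
$$\delta^{-1+\theta/2}\,\delta^{1-\theta/4}=\delta^{\theta/4}.$$
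This is summable in $j$. Apply the Borel–Cantelli lemma to Lebesgue measure, and let $n\to\infty$, using (I1). $\square$

**The lower bound in (a).** Choose a time $t$ as in Proposition 10 in the interior of $I$. Since $\eta$ is a homeomorphism onto its image, the interval $[s,s']$ in (20) lies in $I$ for all large $j$. So the lower limit in (a) is at least $v(1+\theta)^{-1/\beta}$. Let $\theta\downarrow0$ and $v\uparrow1$. $\square$

**The lower bound in (b).** We use a Cantor construction in the spirit of [OT] and of the mass transference principle [BV]. Fix $0<d<\nu$, and take $\chi>0$ so small that
$$d(1+\chi)<\nu(1-\chi/\beta).$$
Take a nondegenerate closed interval $I_0\subset(0,t_\eta)$ and give it mass $\mathfrak m(I_0)=|I_0|^d$. By Proposition 9, there is a random $K<\infty$ such that
$$|I_0\cap\eta^{-1}(\mathbb B(z,r))|\le Kr^{\beta-\chi}\quad\text{for all }z\text{ and }r.\tag{21}$$

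Suppose an interval $I$ with $\mathfrak m(I)\le|I|^d$ has been constructed. Choose a compact set $E$ in its interior, with $|E|\ge|I|/2$, on which (20) holds for all $j$ beyond a common threshold. Take $j$ large.

Choose $t_i\in E$ such that $\{\eta(t_i)\}$ is a maximal $10\ell$-separated subset of $\eta(E)$. Partition $E$ into Borel sets $E_i$ with $\eta(E_i)$ within distance $10\ell$ of $\eta(t_i)$. Let $[s_i,s_i']$ be the interval given by (20) for $t_i$. Define the children of $I$ and their masses by
$$I_i=[s_i,\ s_i+\delta^{1+\chi}],\qquad \mathfrak m(I_i)=\mathfrak m(I)\,|E_i|/|E|.$$

By (I5), the oscillation of $\eta$ on $I_i$ is $o(\phi(\delta))$. So for large $j$ we have $I_i\subset[s_i,s_i')\subset I$. The sets $\eta(I_i)$ are at mutual distance at least $2\ell$. By (21) and the choice of $\chi$, we also have $\mathfrak m(I_i)\le|I_i|^d$ for large $j$. The construction can therefore be iterated. It produces a compact set $\mathcal K$ carrying a nonzero measure $\mathfrak m$.

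If $t\in I_i$, then $h=s_i'-t$ lies in $(0,\delta]$, and
$$|\eta(t+h)-\eta(t)|\ge(v-o(1))\phi(\delta)\ge(v-o(1))\phi(h).$$
Hence $\mathcal K\subset\mathcal F_v$.

Consider a ball $\mathbb B(z,r)$. If it meets the image of at most one interval in every generation, its preimage has mass zero. Otherwise there is an interval $I$ such that the ball meets the images of at least two children of $I$, and meets the image of no other interval in the generation of $I$.

Let $\ell$ be the scale used for the children of $I$. Then $r\ge\ell$. Whenever the ball meets $\eta(I_i)$, we have $\eta(E_i)\subset\mathbb B(z,16r)$. By (21), $\mathfrak m(I)\le|I|^d$ and $\min(1,x)\le x^d$,
$$\mathfrak m\big(\eta^{-1}(\mathbb B(z,r))\big)\le\mathfrak m(I)\min\Big(1,\frac{2K(16r)^{\beta-\chi}}{|I|}\Big)\le\big(2K(16r)^{\beta-\chi}\big)^d .$$
The mass distribution principle gives $\dim_H\eta(\mathcal K)\ge d(\beta-\chi)$. By (c), $\dim_H\mathcal F_v\ge d(1-\chi/\beta)$.

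Let $\chi\downarrow0$, $d\uparrow\nu$ and $\nu\uparrow1-v^p$. This proves the lower bound for all rational $v$ simultaneously. Monotonicity of $\mathcal F_v$ in $v$ extends it to all $v\in(0,1)$. This completes the proof of Theorem 2. $\square$
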